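\documentclass{amsart}
\usepackage{a4wide,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bh}{\mathbf{h}}

\begin{document}

\title[A short proof of the multiple tiling theorem]{A short proof of the multiple tiling theorem for beta-transformations with Pisot unit base}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
By a theorem of Kalle and Steiner, a large class of piecewise linear maps whose slope is a Pisot unit give multiple tilings of a Euclidean space.
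In this paper, we give a short and self-contained proof of this theorem.
We count the points of the natural extension domain lying over a given point of the torus.
This number is semicontinuous from one side, and it cannot increase under the toral automorphism.
It is therefore minimal on almost every expanding line.
The covering property, the constant multiplicity and the fact that the tiles have boundary of measure zero all follow, without any condition on the orbits of the discontinuities.
The same count also gives the weak finiteness criterion (W) for the tiling property.
\end{abstract}

\maketitle

\section{Introduction}

The construction of tilings from Pisot numbers goes back to Rauzy (\cite{Rauzy82}) and Thurston (\cite{Thurston89}).
For the greedy transformation $x \mapsto \beta x \bmod 1$, with a Pisot unit $\beta$ of degree~$d$, it attaches a compact subset of $\R^{d-1}$ to each element of $\Z[\beta] \cap [0,1)$.
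These sets were studied by Akiyama (\cite{Akiyama99,Akiyama02}) and Praggastis (\cite{Praggastis99}), and their counterparts for substitutions by Ito and Rao (\cite{ItoRao06}), among many others.

In \cite{KS}, Kalle and Steiner extended the construction to surjective maps $Tx = \beta x - a$, where the digit $a \in \Z[\beta]$ is a step function of~$x$.
Their main result, \cite[Theorem~4.10]{KS}, says that the tiles form a multiple tiling, provided that a certain set $\V$ of images of the discontinuities is finite and that the invariant measure has full support.
The underlying shift need not be sofic.
The multiplicity can exceed one, and Hejda (\cite{Hejda18}) showed that it equals $d-1$ for the symmetric transformation in the $d$-Bonacci base.

The proof in \cite{KS} has several stages.
A rewriting algorithm on admissible words shows that the tiles have finitely many shapes, and the theory of model sets gives the covering property.
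The boundaries are shown to be null by Baire's theorem, the measure disjointness of the set equations and the strong connectedness of a weighted graph.
Finally, the family of tiles is shown to be quasi-periodic, which gives constant multiplicity as in~\cite{ItoRao06}.
Later treatments of related tilings, such as \cite{MS14} for non-unit bases and \cite{BST19} for $S$-adic shifts, also rely on set equations and covering lemmas in the contracting space.

\smallskip
In this paper, we replace all these stages by two counting arguments.
The main one concerns the number $N(\bz)$ of points of the natural extension domain that are congruent to $\bz$ modulo~$\Z^d$.
On the contracting hyperplane, $N$ counts tiles.
It is upper semicontinuous from one side, hence minimal on some ball, and it does not increase along orbits of the toral automorphism.
The backward orbit of almost every point enters this ball, and so does the backward orbit of every point on the same expanding line.
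Hence $N$ is minimal almost everywhere on the hyperplane, although the hyperplane itself is a null set.
The second argument shows that two tiles which should have the same shape differ by finitely many points at most, and this is all that the theorem requires.

The ingredients have precedents.
Proving that a counting function is constant by ergodicity is standard for periodic tilings by self-affine tiles; see e.g.\ Rossi, Steiner and Thuswaldner (\cite[Theorem~4.16]{RST}).
Volk (\cite{Volk17}) used it for attractors of piecewise translations.
Finite-to-one maps onto the torus were studied by Schmidt (\cite{Schmidt00}) and Sidorov (\cite{Sidorov01}) for the two-sided $\beta$-shift.
For Pisot substitution tiling spaces, the fibres of the corresponding map have almost everywhere the same cardinality, by the work of Baker, Barge and Kwapisz (\cite{BK06,BBK06}).
Points of minimal multiplicity are used in \cite{ItoRao06,KS}, and a monotonicity of the minimal multiplicity appears in~\cite{BST19}.
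Moving a property of orbits along stable and unstable leaves is Hopf's argument (\cite{Hopf39}).
Our contribution is to combine these ideas so that no regularity of the tiles has to be known in advance, and to dispense with the rewriting algorithm.
We use no result of the papers cited above.

In Section~\ref{s:preimages}, we introduce the transformations and compare the preimages of two points.
Section~\ref{s:domain} deals with the natural extension domain and the shapes of its fibres.
In Section~\ref{s:tilings}, we study the function~$N$ and obtain the theorem of Kalle and Steiner (Theorem~\ref{t:main}).
Three of the five conditions for a multiple tiling turn out to need neither of its two hypotheses.
The last subsection, which is not needed for the theorem, recovers their criterion~(W).

\section{Transformations and preimages} \label{s:preimages}

We follow the definitions of \cite{KS}.
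Fix a Pisot unit $\beta > 1$ of degree~$d$, and a finite set $A \subset \Z[\beta]$.
Note that $d \ge 2$.

\begin{defn} \label{d:T}
Let $X_a$, $a \in A$, be disjoint non-empty sets, each a finite union of bounded intervals $[\ell,r)$, and let $X$ be their union.
Put $Tx = \beta x - a$ for $x \in X_a$.
If $TX = X$, then $T$ is called a \emph{right-continuous $\beta$-transformation}.
Replacing each $[\ell,r)$ by $(\ell,r]$ gives sets $\widetilde{X}_a$, $\widetilde{X}$ and a map $\widetilde{T}: \widetilde{X} \to \widetilde{X}$.
\end{defn}

Thus $\widetilde{T}^n y$ is the left limit of $T^n$ at~$y$.
The boundary $\partial X$ is the finite set of points lying in exactly one of $X$ and~$\widetilde{X}$.
For $z \in X \cap \widetilde{X}$, let $\tau(z) \in \{1,2,\ldots,\infty\}$ be the first time $k \ge 1$ at which $T^k z = \widetilde{T}^k z$, and set
\[
\V = \big(X \setminus \widetilde{X}\big) \cup \Big(X \cap \big\{T^k z,\, \widetilde{T}^k z:\, z \in X \cap \widetilde{X},\ 1 \le k < \tau(z)\big\}\Big).
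\]

For $n \ge 1$ and $x, y \in X$, put
\[
p_n(y) = \beta^n y - T^n y, \qquad I_n(x) = \{p_n(y):\, y \in T^{-n}\{x\}\}.
\]
The number $p_n(y) \in \Z[\beta]$ depends only on the digits used in the first $n$ steps of the orbit of~$y$.
So $p_n$ takes finitely many values, each on a finite union of intervals $[\ell,r)$.
We write $\triangle$ for the symmetric difference.

\begin{lemma} \label{l:jumps}
Let $x < x'$ be points of $X$ with $(x,x'] \subseteq X \setminus \V$.
Then $\#\big(I_n(x) \mathbin{\triangle} I_n(x')\big) \le \#\partial X$ for all $n \ge 1$.
\end{lemma}

\begin{proof}
Let $q \in I_n(x) \mathbin{\triangle} I_n(x')$ and $Y = \{y \in X:\, p_n(y) = q\}$.
Exactly one of the points $\beta^{-n}(x+q)$ and $\beta^{-n}(x'+q)$ lies in~$Y$.
The indicator function of $Y$ is a right-continuous step function, so it differs from its left limit at some point $y = \beta^{-n}(u+q)$ with $u \in (x,x']$.
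This means that exactly one of the following two statements is true:
\[
y \in X \ \text{and}\ T^n y = u; \qquad\qquad y \in \widetilde{X} \ \text{and}\ \widetilde{T}^n y = u.
\]
Suppose that $y \in X \cap \widetilde{X}$.
Then $T^n y \ne \widetilde{T}^n y$.
Take the largest $i \in \{0,\ldots,n-1\}$ with $T^i y = \widetilde{T}^i y$, and call this common value~$z$.
We have $z \in X \cap \widetilde{X}$, $\tau(z) > n-i$ and $u \in \{T^{n-i} z, \widetilde{T}^{n-i} z\}$.
Hence $u \in \V$, contrary to the assumption.

Therefore $y \in \partial X$.
Moreover, $y$ determines~$q$, because $q = \beta^n y - T^n y$ if $y \in X$, and $q = \beta^n y - \widetilde{T}^n y$ if $y \in \widetilde{X}$.
\end{proof}

\section{The natural extension domain} \label{s:domain}

\subsection{Geometric realization}

Let $x^d - c_1 x^{d-1} - \cdots - c_d$ be the minimal polynomial of~$\beta$, and $\beta_1 = \beta, \beta_2, \ldots, \beta_d$ its roots.
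Let $M \in GL_d(\Z)$ be the companion matrix, with first row $(c_1,\ldots,c_d)$, ones just below the diagonal and zeros elsewhere.
Write $\mathbf{e}_1 = (1,0,\ldots,0)^t$ as $\bv_1 + \cdots + \bv_d$ with $M \bv_j = \beta_j \bv_j$.
Then $\R^d = \R \bv_1 \oplus H$, where the hyperplane $H$ consists of the real vectors in the complex span of $\bv_2, \ldots, \bv_d$.
Let $\pi_1(\bz)$ denote the coefficient of $\bv_1$ in this decomposition of~$\bz$.
We fix a norm on $\R^d$ for which $M$ is a strict contraction of~$H$, and we denote the Lebesgue measures on $\R^d$ and $H$ by $\lambda^d$ and~$\lambda^{d-1}$.

With $\Gamma_j$ the field embedding that sends $\beta$ to~$\beta_j$, define, for $x \in \Z[\beta]$,
\[
\Phi(x) = \sum_{j=2}^d \Gamma_j(x) \bv_j \in H, \qquad \Psi(x) = x \bv_1 + \Phi(x).
\]
Both maps are additive and turn multiplication by $\beta$ into multiplication by~$M$.
The vectors $\Psi(\beta^k) = M^k \mathbf{e}_1$, $0 \le k < d$, are the columns of a unitriangular integer matrix.
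Hence $\Psi$ is an isomorphism from $\Z[\beta]$ onto~$\Z^d$.

A \emph{past} of $x \in X$ is a sequence $(a_k)_{k\ge0}$ in $A$ such that the numbers given by $x_0 = x$ and $x_{k+1} = (x_k + a_k)/\beta$ satisfy $x_{k+1} \in X_{a_k}$ for all $k \ge 0$.
In other words, it lists the digits along a backward orbit of~$x$.
Set
\[
\D_x = \bigg\{\sum_{k\ge0} M^k \Phi(a_k):\, (a_k)_{k\ge0}\ \text{is a past of}\ x\bigg\}, \qquad \widehat{X} = \bigcup_{x\in X} (x \bv_1 - \D_x).
\]
These are the sets of \cite[Section~3.2]{KS}, where a past is written as a left-infinite word $\cdots a_1 a_0$.
Every $\D_x$ is non-empty because $T$ is surjective, and all of them lie in one closed ball $B \subset H$.
Cutting a past after $n$ terms gives
\begin{equation} \label{e:set}
\D_x = \bigcup_{y \in T^{-n}\{x\}} \big(\Phi(p_n(y)) + M^n \D_y\big).
\end{equation}

For $\bz \in \widehat{X}$ with $\pi_1(\bz) \in X_a$, put $\widehat{T} \bz = M \bz - \Psi(a)$.
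If $\bz = y \bv_1 - \mathbf{w}$, then $\widehat{T} \bz = (Ty) \bv_1 - (\Phi(a) + M \mathbf{w})$.
So the case $n = 1$ of \eqref{e:set} says that $\widehat{T} \widehat{X} = \widehat{X}$.
We will not need to know that $\widehat{T}$ is almost everywhere injective.

The set $\widehat{X}$ is not closed, but it contains its limits from the right.

\begin{lemma} \label{l:closed}
If points $\bz_j \in \widehat{X}$ converge to $\bz$ and $\pi_1(\bz_j) \ge \pi_1(\bz)$ for all~$j$, then $\bz \in \widehat{X}$.
In particular, every $\D_x$ is compact.
\end{lemma}

\begin{proof}
Let $x = \pi_1(\bz)$ and $\bz_j = (x + t_j) \bv_1 - \by_j$, with $t_j \ge 0$.
For each~$j$, choose a past of $x + t_j$ that gives~$\by_j$.
Along a subsequence, these pasts converge termwise to a sequence $(a_k)_{k\ge0}$, and then $\by_j \to \sum_{k\ge0} M^k \Phi(a_k)$.
Put $x_0 = x$ and $x_{k+1} = (x_k + a_k)/\beta$.
For fixed $k$ and large~$j$ in the subsequence, we have $x_{k+1} + \beta^{-k-1} t_j \in X_{a_k}$.
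The intervals forming $X_{a_k}$ contain their left endpoints, so $x_{k+1} \in X_{a_k}$.
Hence $x = T x_1 \in X$ and $(a_k)_{k\ge0}$ is a past of~$x$.
\end{proof}

\subsection{Shape of the fibres}

By \eqref{e:set}, the sets $\Phi(q) + M^n B$, $q \in I_n(x)$, cover~$\D_x$, and each of them meets~$\D_x$.
Their diameter tends to $0$ as $n \to \infty$.
Hence $\D_x = \bigcap_n (\Phi(I_n(x)) + M^n B)$.
Since $I_n$ is a step function of~$x$, it follows that $\widehat{X}$ is a Borel set.
The invariant measure of \cite{KS} is the projection to $X$ of the Lebesgue measure on~$\widehat{X}$, that is,
\begin{equation} \label{e:mu}
\mu(E) = \lambda^d\big(\widehat{X} \cap \pi_1^{-1}(E)\big) = c \int_E \lambda^{d-1}(\D_x)\, dx
\end{equation}
with a constant $c > 0$.
It has \emph{support~$X$} if every non-degenerate interval in $X$ has positive measure.

\begin{prop} \label{p:shape}
Let $x < x'$ be points of $X$ with $(x,x'] \subseteq X \setminus \V$.
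Then $\D_x \mathbin{\triangle} \D_{x'}$ is finite.
\end{prop}

\begin{proof}
Let $\by_1, \ldots, \by_s$ be distinct points of $\D_x \setminus \D_{x'}$.
Choose $n$ such that the diameter of $M^n B$ is less than their distances from each other and from the compact set~$\D_{x'}$.
Choose $q_i \in I_n(x)$ with $\by_i \in \Phi(q_i) + M^n B$.
The $q_i$ are distinct, and $q_i \notin I_n(x')$ because $\Phi(q_i) + M^n B$ does not meet~$\D_{x'}$.
Lemma~\ref{l:jumps} gives $s \le \#\partial X$.
The same argument applies to $\D_{x'} \setminus \D_x$.
\end{proof}

\section{Tilings} \label{s:tilings}

The \emph{tiles} of $T$ are the sets
\[
\mathcal{T}_x = \Phi(x) + \D_x, \qquad x \in \Z[\beta] \cap X.
\]
As in \cite{KS}, they are counted by their indices, and they are said to form a \emph{multiple tiling} of $H$ if the following conditions are met.
\begin{itemize}
\item[(mt1)] The sets $\D_x$ are compact, and only finitely many of them are distinct.
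\item[(mt2)] Each point of $H$ has a neighbourhood that meets only finitely many tiles.
\item[(mt3)] The union of the tiles is~$H$.
\item[(mt4)] Each tile equals the closure of its interior in~$H$.
\item[(mt5)] For some integer $m \ge 1$, the \emph{covering degree}, $\lambda^{d-1}$-almost every point of $H$ belongs to exactly $m$ tiles.
\end{itemize}

\subsection{Counting over the torus}

For $\bz \in \R^d$, let
\[
F(\bz) = \{x \in \Z[\beta]:\, \bz + \Psi(x) \in \widehat{X}\}, \qquad N(\bz) = \# F(\bz) = \#\big(\widehat{X} \cap (\bz + \Z^d)\big).
\]
The function $N$ is $\Z^d$-periodic, and it is finite because $\widehat{X}$ is bounded.
For $\by \in H$, we have $-\by + \Psi(x) = x \bv_1 - (\by - \Phi(x))$, and thus
\begin{equation} \label{e:tiles}
F(-\by) = \{x \in \Z[\beta] \cap X:\, \by \in \mathcal{T}_x\}.
\end{equation}
The map $\widehat{T}$ sends $\widehat{X}$ onto itself, and modulo $\Z^d$ it is the bijection of the torus induced by~$M$.
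Therefore
\begin{equation} \label{e:monotone}
\widehat{X} \cap (M\bz + \Z^d) = \widehat{T}\big(\widehat{X} \cap (\bz + \Z^d)\big), \qquad\text{and so}\qquad N(M\bz) \le N(\bz).
\end{equation}

\begin{lemma} \label{l:usc}
For each $\bz \in \R^d$, we have $F(\bz + \bh) \subseteq F(\bz)$ for all sufficiently small $\bh \in \R^d$ with $\pi_1(\bh) \ge 0$.
\end{lemma}

\begin{proof}
Since $\widehat{X}$ is bounded and $\Z^d$ is discrete, only finitely many $x$ occur in the sets $F(\bz + \bh)$, $\|\bh\| \le 1$.
If one of them occurs for arbitrarily small $\bh$ with $\pi_1(\bh) \ge 0$, then it lies in $F(\bz)$ by Lemma~\ref{l:closed}.
\end{proof}

The next lemma is a form of the classical ergodicity of hyperbolic toral automorphisms.
We recall the proof.

\begin{lemma} \label{l:ergodic}
Let $U \subseteq \R^d$ be open and non-empty.
For almost every $\bz \in \R^d$, we have $M^n \bz \in U + \Z^d$ for infinitely many $n > 0$ and for infinitely many $n < 0$.
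\end{lemma}

\begin{proof}
Let $E \subseteq \R^d/\Z^d$ be the set of points for which this happens for infinitely many $n > 0$.
It is the upper limit of sets of equal positive Haar measure, so it has positive measure.
Since $E$ is $M$-invariant, the Fourier coefficients of $1_E$ are constant on the orbits of the transpose of $M$ in~$\Z^d$.
No eigenvalue of $M$ has modulus~$1$, so every orbit other than $\{\mathbf{0}\}$ is infinite.
By Parseval's identity, $1_E$ is almost everywhere constant, hence $E$ has full measure.
The same reasoning applies to~$M^{-1}$.
\end{proof}

From now on, $m$ denotes the minimum of $N$ on~$\R^d$.

\begin{prop} \label{p:main}
We have $m \ge 1$.
For almost every $\by \in H$, we have $N(t \bv_1 - \by) = m$ for all $t \in \R$.
\end{prop}

\begin{proof}
Apply Lemma~\ref{l:usc} at a point where $N = m$.
It shows that $N = m$ on a half-ball, hence on some open ball~$U$.
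Call $\bz$ \emph{generic} if it satisfies the conclusion of Lemma~\ref{l:ergodic} for the concentric ball of half the radius.

Let $\bz$ be generic and $\bz' \in \bz + \R \bv_1$.
As $M^{-n}(\bz' - \bz) \to \mathbf{0}$, we have $M^{-n} \bz' \in U + \Z^d$ for some $n \ge 1$.
By \eqref{e:monotone},
\[
m \le N(\bz') \le N(M^{-n} \bz') = m.
\]
So $N = m$ on the whole line $\bz + \R \bv_1$.
By Fubini's theorem, the line $\R \bv_1 - \by$ contains a generic point for almost every $\by \in H$.
This proves the second assertion.

Now choose a generic $\bz$ with $\pi_1(\bz) \in X$.
Since $\D_{\pi_1(\bz)}$ is non-empty, there is a point $\bz' \in \widehat{X} \cap (\bz + H)$.
As $M^n(\bz' - \bz) \to \mathbf{0}$, we have $M^n \bz' \in U + \Z^d$ for some $n \ge 1$.
The point $\widehat{T}^n \bz' \in \widehat{X}$ is congruent to $M^n \bz'$, thus $m = N(M^n \bz') \ge 1$.
\end{proof}

\begin{cor} \label{c:boundary}
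For every $x \in X$, the boundary of $\D_x$ in $H$ has measure zero.
\end{cor}

\begin{proof}
Let $\by \in \D_x$ be such that $\bz = x \bv_1 - \by$ satisfies $N(\bz) = m$.
For small $\bh \in H$, the set $F(\bz - \bh)$ is contained in $F(\bz)$ by Lemma~\ref{l:usc}, and it has at least $m$ elements.
Hence $F(\bz - \bh) = F(\bz) \ni 0$, which means that $\by + \bh \in \D_x$.
So $\by$ is an inner point of~$\D_x$.
By Proposition~\ref{p:main}, this applies to almost every point of the closed set~$\D_x$.
\end{proof}

\subsection{Tiling of the hyperplane}

We can now prove \cite[Theorem~4.10]{KS}, which is the second half of the following statement.

\begin{theorem} \label{t:main}
Let $T: X \to X$ be a right-continuous $\beta$-transformation, where $\beta$ is a Pisot unit and $A \subset \Z[\beta]$.
Then its tiles are compact sets with boundary of measure zero, and they satisfy {\rm (mt2)}, {\rm (mt3)} and {\rm (mt5)}.
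If, in addition, $\V$ is finite and $\mu$ has support~$X$, then they form a multiple tiling of~$H$.
\end{theorem}

\begin{proof}
The tiles are compact by Lemma~\ref{l:closed}, and their boundaries are null by Corollary~\ref{c:boundary}.
If $\mathcal{T}_x$ meets a given bounded set, then $\Psi(x) = x \bv_1 + \Phi(x)$ lies in a fixed bounded subset of~$\Z^d$.
This gives~(mt2).
By \eqref{e:tiles}, a point $\by \in H$ lies in $N(-\by)$ tiles.
By Proposition~\ref{p:main}, this number is always at least $m \ge 1$, and it is almost always equal to~$m$.
This gives (mt3) and~(mt5).

Assume now that $\V$ is finite and that $\mu$ has support~$X$.
Cutting at the points of~$\V$, we divide $X$ into finitely many intervals $J = [v,v')$ with $(v,v') \cap \V = \emptyset$.
By Proposition~\ref{p:shape}, $\lambda^{d-1}(\D_y)$ is constant for $y \in J$.
This constant is positive by \eqref{e:mu}, because $\mu(J) > 0$.
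Corollary~\ref{c:boundary} now shows that every~$\D_y$, $y \in X$, has non-empty interior.
By \eqref{e:set}, each point of $\D_x$ lies in arbitrarily small subsets of $\D_x$ with non-empty interior.
So $\D_x$ is the closure of its interior for every $x \in X$, which gives~(mt4).

In particular, no $\D_x$ has an isolated point.
If $x$ and $x'$ lie in the same interval~$J$, then $\D_x \setminus \D_{x'}$ is finite by Proposition~\ref{p:shape}, and it is relatively open in~$\D_x$.
It is therefore empty.
Thus $\D_x$ depends only on~$J$, which gives~(mt1).
\end{proof}

\begin{remark}
The deduction of (mt4) from the null boundaries is the one in \cite[Lemma~4.7]{KS}.
The rewriting algorithm in \cite{KS} shows that $\D_x$ is constant on $J$ even when $\mu$ does not have full support.
The theorem does not need this, and Proposition~\ref{p:shape} takes its place.
\end{remark}

\begin{remark}
By Proposition~\ref{p:main}, the translates of $\widehat{X}$ by $\Z^d$ cover almost every point of $\R^d$ exactly $m$ times.
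Integrating $N$ over the unit cube, we see that the covering degree is $m = \lambda^d(\widehat{X})$.
\end{remark}

\subsection{The covering degree}

We finish by deriving the criterion for $m = 1$ given in \cite[Corollary~4.18]{KS}.
No assumption on $\V$ or $\mu$ is made here.

Let $P$ be the set of periodic points of $T$ in $\Z[\beta] \cap X$.
By \eqref{e:monotone}, $\widehat{T}$ permutes the finite set $\widehat{X} \cap \Z^d$, so $F(\mathbf{0}) \subseteq P$.
Conversely, each $y \in P$ has a periodic past, which runs backwards through the points $y_n$ of its cycle.
The partial sums of the corresponding series are $\Phi(\beta^n y_n - y) = M^n \Phi(y_n) - \Phi(y)$, and they tend to $-\Phi(y)$.
Hence $\Psi(y) \in \widehat{X}$.
So $P = F(\mathbf{0})$, and this set is finite and non-empty.

Let $\varepsilon > 0$ be maximal such that $[y, y + \varepsilon/\beta) \subseteq X_a$ whenever $y \in P \cap X_a$, and put $Z = \Z[\beta] \cap [0,\varepsilon)$.
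Then
\begin{equation} \label{e:shadow}
T^n(y + \beta^{-n} z) = T^n y + z \qquad \text{for all}\ y \in P,\ z \in Z,\ n \ge 0.
\end{equation}
The weak finiteness property of \cite{KS} reads as follows.
\begin{itemize}
\item[(W)] There is an $x \in P$ such that, for each $y \in P$, one can find $z \in Z$ and $k \ge 0$ with $T^k(y+z) = T^k(x+z) = x$.
\end{itemize}

\begin{lemma} \label{l:fibre}
For $z \in Z$ and $k \ge 0$, we have $T^k(P + z) = F(-M^k \Phi(z))$.
This set has $N(\beta^k z \bv_1)$ elements, and it is contained in $P$ when $k$ is large.
\end{lemma}

\begin{proof}
By the choice of~$\varepsilon$, the periodic past of $y \in P$ is also a past of $y + z$.
Hence $P \subseteq F(z \bv_1)$.
For large~$n$, \eqref{e:monotone} and Lemma~\ref{l:usc} give $N(z \bv_1) \le N(\beta^{-n} z \bv_1) \le N(\mathbf{0})$, so $F(z \bv_1) = P$.
Thus $\pi_1$ maps $\widehat{X} \cap (z \bv_1 + \Z^d)$ onto $P + z$.
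By \eqref{e:monotone}, it maps $\widehat{X} \cap (\beta^k z \bv_1 + \Z^d)$ onto $T^k(P+z)$.
Since $\beta^k z \bv_1 \equiv -M^k \Phi(z) \pmod{\Z^d}$, this image is $F(-M^k \Phi(z))$.
The last claim follows from Lemma~\ref{l:usc} at~$\mathbf{0}$.
\end{proof}

The merging argument in the following proof is that of \cite{Akiyama02} and \cite[Proposition~4.17]{KS}.

\begin{prop}
The covering degree is the minimum of $\# T^k(P+z)$ over $z \in Z$ and $k \ge 0$.
It is equal to $1$ if and only if {\rm (W)} holds.
\end{prop}

\begin{proof}
Each set $T^k(P+z)$ has at least $m$ elements by Lemma~\ref{l:fibre}.
In the notation of the proof of Proposition~\ref{p:main}, take a generic $\bz$ with $t = \pi_1(\bz) \in (0,\varepsilon)$.
Since $t \bv_1 \in \bz + H$, we have $\beta^k t \bv_1 \in U + \Z^d$ for some~$k$.
As $\Z[\beta]$ is dense in~$\R$, we may replace $t$ by some $z \in Z$, and then $\# T^k(P+z) = m$.
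If $m = 1$, then increasing $k$ gives $T^k(P+z) = \{x\}$ with $x \in P$, and (W) follows.

Conversely, let $x$ be as in~(W).
Among the sets $Q = T^k(P+z)$ with $x \in Q \subseteq P$, of which $P$ is one, choose one of least cardinality.
Suppose that $Q$ contains some $y \ne x$, and take $z' \in Z$, $k' \ge 0$ with $T^{k'}(y+z') = T^{k'}(x+z') = x$.
Let $s$ be the order of $T$ as a permutation of~$P$.
After adding a multiple of $s$ to~$k'$, we have $T^{k'}(P+z') \subseteq P$.
If $n$ is a large multiple of~$s$, then $z'' = z + \beta^{-k-n} z'$ lies in~$Z$, and $T^k(P+z'') = Q + \beta^{-n} z'$ because $T^k$ has slope $\beta^k$ immediately to the right of each point of $P+z$.
By \eqref{e:shadow},
\[
T^{k+n+k'}(P + z'') = T^{k'}(Q + z').
\]
This subset of $P$ contains $x$ and has fewer elements than~$Q$, a contradiction.
So $Q = \{x\}$ and $m = 1$.
\end{proof}

\end{document}
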